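\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Stack-triangulations weighted by their number of histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albenque and Marckert proved that uniform stack-triangulations of size $n$, rescaled by $\sqrt n$, converge to the continuum random tree. They also proved that distances are logarithmic when each map is weighted by its number of histories. We raise this weight to a power $\beta=\beta_n\in[0,1]$ and determine the geometry in every regime. The continuum random tree is the scaling limit if and only if $\beta\sqrt n\to0$. When $\beta\sqrt n\to\theta\in(0,\infty)$, the limit is another random compact tree. When $\beta\sqrt n\to\infty$, typical distances and the diameter are equivalent to explicit multiples of $\beta^{-1}\log(n\beta^2)$. The local limit of the uniform model persists if and only if $\beta\log n\to0$.
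\end{abstract}

\section{Introduction}

A stack-triangulation is grown from a rooted triangle by repeatedly putting a vertex in a finite face and joining it to the three corners of that face. A given map $M$ is usually reached by many orders of insertion, called its histories. Let $H(M)$ be their number. On the stack-triangulations with $n$ inner vertices we consider the distributions
\[
\PP_n^\beta(M)\ \propto\ H(M)^\beta,\qquad 0\le\beta\le1 .
\]
The two ends of this family are the two models of Albenque and Marckert \cite{AM}.
\begin{itemize}
\item[-] $\PP_n^0$ is uniform. The main theorem of \cite{AM} says that, with distances divided by $\sqrt{6n}/11$, the map converges for the Gromov--Hausdorff topology to Aldous' continuum random tree (CRT) $\T_{2\mathsf e}$. Without rescaling, it converges locally to an infinite map.
\item[-] $\PP_n^1$ is obtained by choosing a uniform face at each step. Two random vertices are then at distance about $\frac6{11}\log n$.
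\end{itemize}
Our aim is to find exactly how far the limit theorems for the uniform model extend, and what replaces them on the rest of the interval. Throughout, $\beta=\beta_n\in[0,1]$ is an arbitrary sequence and $M_n$ has law $\PP_n^{\beta}$.

\subsection{Contents}

Section \ref{s:maps} recalls the coding by ternary trees. Section \ref{s:Z} gives estimates of the partition function which are uniform in $n$ and $\beta$. Everything else rests on them.

Section \ref{s:window} treats the neighbourhood of the uniform distribution.
\begin{itemize}
\item[-] $M_n$ has the local limit of the uniform model if and only if $\beta\log n\to0$ (Theorem \ref{t:loc}).
\item[-] If $\beta\sqrt n\to\theta<\infty$, then $M_n$ rescaled by $\sqrt n$ converges for the Gromov--Hausdorff--Prokhorov topology to a random real tree. This tree is a multiple of the CRT for $\theta=0$, and for no other $\theta$ (Theorem \ref{t:window}).
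\end{itemize}

Section \ref{s:log} treats the remaining case $\beta\sqrt n\to\infty$. With $\psi=\Gamma'/\Gamma$, the distance between two random vertices is equivalent to
\[
\frac4{11}\cdot\frac{\log(n\beta^2)}{\psi(1+3\beta/2)-\psi(1+\beta/2)},
\]
and the diameter also has an explicit equivalent (Theorem \ref{t:log}). It follows that the CRT is the scaling limit if and only if $\beta\sqrt n\to0$ (Corollary \ref{c:iff}).

The Appendix contains the two main analytic arguments. The generating function solves a nonlinear equation of fractional order $\beta$. An invariant convex region shows that it is a Pick function. The differentiated equation obeys a comparison principle, which gives the behaviour at the singularity although the position of the singularity is unknown. Both arguments use $0\le\beta\le1$, and we prove nothing outside this interval.

\subsection{Literature about stack-triangulations}

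As far as we know, only $\beta=0$ and $\beta=1$ have been studied. The CRT limit of \cite{AM} now has counterparts for other uniform models, such as the $k$-trees of Drmota, Jin and Stufler \cite{DJS}. For $\beta=1$, the random Apollonian network, Ebrahimzadeh et al.\ \cite{E} showed that the diameter is equivalent to $1.668\ldots\log n$. Higher dimensions are treated by Cooper, Frieze and Uehara \cite{CFU} and by Kolossv\'ary, Komj\'athy and V\'ag\'o \cite{KKV}, who also prove a central limit theorem for typical distances. So the case $\beta=1$ of Theorem \ref{t:log} is known. Other one-parameter deformations of random maps, with a weight per block, are studied in \cite{FS,St}. They are governed by Galton--Watson trees, whereas our weight is not local.

\subsection{Literature about weighted trees}

Up to a sign and a constant, $\log H$ is the shape functional of the ternary tree. For simply generated trees this functional has variance of order $n\log n$ (Meir and Moon \cite{MM}, Fill and Kapur \cite{FK}). A direct comparison of $\PP_n^\beta$ with $\PP_n^0$ therefore cannot be expected to reach the threshold $n^{-1/2}$. For integer exponents, recurrences similar to ours become differential equations, which are analysed by Chern et al.\ \cite{CFHM}.

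Our trees have the Markov branching property, and Section \ref{s:GH} follows the general plan of Haas and Miermont \cite{HM}. Their theorem does not apply, because our splitting rules depend on $n$ and their limit is not self-similar. The limiting rule for $n^{-1/2}\ll\beta\ll1$ is that of Aldous' critical beta-splitting tree \cite{Al96,AP}. For the diameter we adapt the branching random walk method of \cite{Bi,BD}, also used in \cite{E}. Invariant convex regions are a classical tool for parabolic systems \cite{We}.

\section{Stack-triangulations}\label{s:maps}

The constants $c,C$, and those implicit in $O$ and $\asymp$, never depend on $\beta$. We write $O_P$ for a bound in probability.

\subsection{Ternary trees}

A ternary tree is here a finite set $t$ of words on $\{1,2,3\}$ which contains the prefixes of its elements. We write $|t|$ for its size, $|v|$ for the depth of a node, $t_v$ for the subtree rooted at $v$, and $u\wedge v$ for the last common ancestor.

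Give the name $\varnothing$ to the initial triangle. When the triangle $v$, with corners $(A_1,A_2,A_3)$, receives a vertex, call $vi$ the triangle in which this vertex replaces $A_i$. The triangles which have received a vertex form a ternary tree, and this is a bijection \cite{AM}. We identify each node with the vertex it received. Histories are increasing labellings of the tree, so $H=n!/\prod_{v\in t}|t_v|$.

Let $Z_k=\sum_{|t|=k}\prod_{v\in t}|t_v|^{-\beta}$. Then
\begin{equation}\label{e:rec}
Z_0=1,\qquad k^\beta Z_k=\sum_{a+b+c=k-1}Z_aZ_bZ_c .
\end{equation}
We have $Z_k=\frac1{2k+1}\binom{3k}k$ for $\beta=0$, and $Z_k=2^{-k}\binom{2k}k$ for $\beta=1$. Hence the radius of convergence $\rho=\rho_\beta$ of $\sum Z_kz^k$ lies in $[4/27,1/2]$. Put
\[
z_k=\rho^kZ_k,\qquad w_j=3\rho\sum_{a+b=j-1}z_az_b .
\]
Under $\PP_k^\beta$, the three subtrees of the root have sizes $(a,b,c)$ with probability $\rho z_az_bz_c/(k^\beta z_k)$. Given their sizes, they are independent with laws $\PP_a^\beta,\PP_b^\beta,\PP_c^\beta$. The law of the sizes met on the way to a given word $u$ depends only on $|u|$. We refer to this last fact as \emph{symmetry}.

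Choose a uniform node $u$. Let $K_i$ be the size of the subtree rooted at its ancestor of depth $i$, with $K_i=0$ for $i>|u|$. This \emph{tagged chain} is Markov, with transitions
\begin{equation}\label{e:chain}
P(k,k-j)=\frac{(k-j)z_{k-j}\,w_j}{k^{1+\beta}z_k}\quad(1\le j<k),\qquad P(k,0)=\frac1k .
\end{equation}

\subsection{Distances}

Cut a word from left to right into blocks, closing a block as soon as it contains all three letters. Let $B(u)$ be the number of complete blocks of $u$. In a uniform infinite word the block lengths are i.i.d., with mean $11/2$ and generating function
\[
g(y)=\frac{2y^3}{(3-y)(3-2y)} .
\]
The next lemma is a version of the distance formula of \cite{AM}.

\begin{lem}\label{l:dist}
The vertex $u$ is at distance $B(u)+1$ from the outer triangle, and
\[
0\le d_M(u,v)-\big(B(u)+B(v)-2B(u\wedge v)\big)\le3 .
\]
\end{lem}

\begin{proof}
Insertions do not change existing distances. By induction on $|u|$, the corner $A_i$ of the triangle $u$ is at distance $B(u)+1$ from the outer triangle if $i$ occurs in the final incomplete block of $u$, and at distance $B(u)$ otherwise. This gives the first claim. Geodesics from $u$ and $v$ to the outer triangle both meet a corner of the triangle $u\wedge v$, which gives the upper bound. Every path from $u$ to $v$ meets such a corner or the vertex $u\wedge v$, which gives the lower bound.
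\end{proof}

\subsection{Topologies}

Local convergence means convergence in law of each ball around the root. For scaling limits, a map or a tree is pointed at its root vertex and carries its graph distance and the uniform probability on its vertices. We use the pointed Gromov--Hausdorff (GH) and Gromov--Hausdorff--Prokhorov (GHP) topologies, which are both Polish. The space $aX$ is $X$ with distances multiplied by $a$.

\section{The partition function}\label{s:Z}

For $x>0$ set
\[
f(x)=\sum_{k\ge0}z_ke^{-kx},\qquad p(x)=\sum_{j\ge1}w_je^{-jx}=3\rho e^{-x}f(x)^2 .
\]
By \eqref{e:rec}, $\sum_{k\ge1}k^\beta z_ke^{-kx}=\rho e^{-x}f(x)^3$. Differentiating gives
\begin{equation}\label{e:diff}
\sum_{k\ge1}kz_ke^{-kx}\big(k^\beta-p(x)\big)=\rho e^{-x}f(x)^3 .
\end{equation}
Let $m_\beta=\Gamma(1+3\beta/2)/\Gamma(1+\beta/2)$ and $c_\beta=\sqrt{m_\beta/(3\rho)}$. The following two propositions are proved in the Appendix.

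\begin{pro}\label{p:mono}
The sequence $(z_k)_{k\ge0}$ is non-increasing, and $(z_k)_{k\ge1}$ is convex. If $\beta>0$, then $f(0+)=\infty$.
\end{pro}

\begin{pro}\label{p:f}
Uniformly in $\beta\in[0,1]$ and $x\in(0,2]$,
\[
f(x)=c_\beta x^{-\beta/2}\big(1+O(\sqrt x+\beta x^{1/3})\big),\qquad
p(x)=m_\beta x^{-\beta}\big(1+O(\sqrt x+\beta x^{1/3})\big).
\]
\end{pro}

We now pass to the coefficients.

\begin{lem}\label{l:z}
$(i)$ If $k\beta^2\to\infty$, then $z_k\sim c_\beta k^{\beta/2-1}/\Gamma(\beta/2)$.

\noindent$(ii)$ For $k\ge1$, $\ z_k\asymp k^{\beta/2-1}(\beta+k^{-1/2})$.

\noindent$(iii)$ $z_{k-1}/z_k=1+O(1/k)$, and $\rho_\beta\to4/27$ as $\beta\to0$.

\noindent$(iv)$ For $1\le i\le k/2$, $\ P(k,i)\le C(\beta+i^{-1/2})/k$.
\end{lem}

\begin{proof}
$(i)$ We may assume $\beta\to b$. For fixed $\xi>0$, Proposition \ref{p:f} gives
\[
\frac1\beta\Big(\frac{f(\xi/k)}{c_\beta k^{\beta/2}}-1\Big)=\frac{\xi^{-\beta/2}-1}\beta+o(1).
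\]
The left side is convex in $\xi$, so its derivative tends to $-\frac12\xi^{-1-b/2}$. By the continuity theorem for Laplace transforms,
\[
\sum_j\frac{jz_j}{\beta c_\beta k^{1+\beta/2}}\,\delta_{j/k}\longrightarrow\frac{y^{b/2}\,dy}{2\Gamma(1+b/2)}\quad\text{vaguely on }[0,\infty).
\]
Evaluate these measures on $[1-\eps,1]$ and $[1,1+\eps]$, and use that $z_j$ is monotone.

$(ii)$ By monotonicity $kz_k\le C(f(1/k)-f(2/k))$, which gives the upper bound. By $(i)$, the lower bound holds when $k\beta^2$ is large. By monotonicity it then holds for $k\beta^2\ge\eps$, for any fixed $\eps\in(0,1)$.

Let $k\beta^2<\eps$ and $x=\eps/k\in[\beta^2,1]$. Then $x^{-\beta}\le C$ and
\[
j^\beta-p(x)=x^{-\beta}\big((jx)^\beta-1+O(\sqrt x)\big)\le C\sqrt x\,(1+jx).
\]
Split the sum in \eqref{e:diff} at $j=k$. Use the upper bound on $z_j$ for $j\le k$, and $z_j\le z_k$ for $j>k$. This yields $c\le C\sqrt\eps+Cz_kx^{-3/2}$, with constants independent of $\eps$. A small $\eps$ gives the lower bound.

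$(iii)$ By convexity and $(ii)$, $z_{k-1}-z_k\le Cz_{\lfloor k/2\rfloor}/k\le Cz_k/k$. Each $Z_k$ is continuous in $\beta$. So, by $(ii)$, any limit point $r$ of $\rho_\beta$ as $\beta\to0$ satisfies $\frac1{2k+1}\binom{3k}kr^k\asymp k^{-3/2}$. Hence $r=4/27$.

$(iv)$ We have $w_j\le Cz_j\sum_{a\le j}z_a\le Cj^{\beta/2}z_j$. Insert this and $(ii)$ in \eqref{e:chain}.
\end{proof}

The next result describes the crossover between the two terms in $(ii)$. Let $\gamma$ be Euler's constant.

\begin{pro}\label{p:G}
For each $\theta\ge0$ there is a unique pair of functions $(G,F)$ on $(0,\infty)$ with the following properties. The function $G$ is positive, continuous and $O(y^{-1}+y^{-3/2})$, and
\begin{gather}
F'(\xi)=-\int_0^\infty yG(y)e^{-\xi y}\,dy,\qquad \lim_{\xi\to0}\big(F(\xi)+\theta\log\xi\big)=-\theta\gamma,\label{e:F}\\
\int_0^\infty yG(y)e^{-\xi y}\big(\theta\log y-F(\xi)\big)\,dy=\frac23 .\label{e:G}
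\end{gather}
If $\beta\sqrt n\to\theta$, then, locally uniformly on $(0,\infty)$,
\[
\tfrac43n^{3/2}z_{\lfloor yn\rfloor}\to G(y),\qquad F_n(\xi):=\sqrt n\,\big(n^{-\beta}p(\xi/n)-1\big)\to F(\xi).
\]
\end{pro}

For $\theta=0$ one finds $F(\xi)=-\sqrt{4\xi/3}$ and $G(y)=y^{-3/2}/\sqrt{3\pi}$. We have no closed form for $\theta>0$.

\begin{proof}
Let $\beta\sqrt n\to\theta$. Since $m_\beta=1-\gamma\beta+O(\beta^2)$, Proposition \ref{p:f} gives
\[
F_n(\xi)=-\theta(\gamma+\log\xi)+O(\sqrt\xi)+o(1).
\]
By convexity and Lemma \ref{l:z}$(ii)$, every subsequence has a further subsequence along which both sequences converge locally uniformly. The limit $G$ is positive and obeys the stated bound. Moreover $n^\beta\to1$, $\rho\to4/27$ and $f(\xi/n)\to3/2$.

Now take $x=\xi/n$ in the identity $-p'(x)=p(x)+6\rho e^{-x}f(x)\sum kz_ke^{-kx}$ and in \eqref{e:diff}. The sums are Riemann sums, dominated thanks to Lemma \ref{l:z}$(ii)$. In the limit they give \eqref{e:F} and \eqref{e:G}. It remains to prove uniqueness.

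For some constant $c_0$ we have $\int_0^\infty(e^{-ys}-1+ys\mathbf 1_{s\le1})s^{-2}ds=y\log y+c_0y$. So \eqref{e:G} reads
\begin{equation}\label{e:L}
\theta(\mathcal LF+c_0F')+FF'=\tfrac23,\qquad
\mathcal LF(\xi)=\int_0^\infty\frac{F(\xi+s)-F(\xi)-sF'(\xi)\mathbf 1_{s\le1}}{s^2}\,ds .
\end{equation}
By \eqref{e:G}, $FF'\to2/3$ at infinity. As $F'<0$, this gives $F(\xi)\sim-\sqrt{4\xi/3}$.

Let $F_1,F_2$ be two solutions, let $\lambda>1$, and put $\tilde F(\xi)=F_1(\lambda\xi)+\theta\log\lambda$. A change of variables in \eqref{e:G} shows that $\tilde F$ solves \eqref{e:L} with right side $2\lambda/3$. The difference $\tilde F-F_2$ tends to $0$ at $0$ and to $-\infty$ at infinity. If it were positive somewhere, it would have a positive global maximum. At that point $\tilde F'=F_2'<0$, $\mathcal L\tilde F\le\mathcal LF_2$ and $\tilde F\tilde F'<F_2F_2'$. This would give $2\lambda/3<2/3$. Hence $\tilde F\le F_2$. Letting $\lambda\to1$ gives $F_1\le F_2$, and the roles can be exchanged.
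\end{proof}

We shall also need a bound on the height of small subtrees.

\begin{lem}\label{l:height}
Fix $A$. If $1\le k\le n$, $k\beta^2\le A$ and $h\ge\sqrt k$, then
\[
\PP_n^\beta\big(\text{some $t_v$ has size at most $k$ and height at least $h$}\big)\le C\,\frac nk\,e^{-ch^2/k},
\]
where $c$ and $C$ depend only on $A$.
\end{lem}

\begin{proof}
Consider a subtree of size $k'\le k$, and let $1\le j\le k'/4$. Passing to the largest subtree of its root lowers the size by at least $j$ with probability at least
\[
\sum_{a=j}^{2j}\frac{\rho z_az_{k'-1-a}}{k'^\beta z_{k'}}\ge\frac{c_1}{\sqrt j},
\]
for some $c_1\in(0,1)$. Here we used Proposition \ref{p:mono}, Lemma \ref{l:z}$(ii)$ and the boundedness of $k'^\beta$.

For $s=k2^{-i}\ge1$, the nodes with $s/2<|t_v|\le s$ form at most $2n/s$ paths, each with at most $s$ nodes. Let $C\sqrt s\le\ell\le s$ and $j=\lceil(2s/c_1\ell)^2\rceil$, so that $j\le s/8$. If such a path has more than $\ell$ nodes, then at most $s/j\le c_1\ell/(2\sqrt j)$ of its first $\ell$ steps lower the size by $j$ or more. By Chernoff's bound, this has probability at most $Ce^{-c\ell^2/s}$, conditionally on the size at the start of the path. With a larger $C$, the bound holds for all $\ell\ge0$.

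Choose $\ell_i$ proportional to $h2^{-i/4}$, with $\sum_i\ell_i=h$. A branch with more than $h$ nodes has more than $\ell_i$ nodes in the $i$-th class for some $i$. A union bound over $i$ and over the paths concludes.
\end{proof}

\section{Asymptotic behavior near the uniform distribution}\label{s:window}

Let $T_n$ be the ternary tree of $M_n$.

\subsection{Local convergence}

\begin{theo}\label{t:loc}
$M_n$ converges locally to the infinite stack-triangulation of \cite{AM} if and only if $\beta\log n\to0$.
\end{theo}

\begin{proof}
Suppose $\beta\log n\to0$. Prescribe a word of length $h$, and the $2h$ finite, possibly empty, subtrees hanging from the path to it. Let $j$ be their total size plus $h$. By Lemma \ref{l:z}$(iii)$, the probability of this event is $(1+o(1))\rho^jz_{n-j}/z_n$, which tends to $(4/27)^j$. These limits are those of the uniform model, and for each $h$ they sum to $(3\cdot\frac4{27}\cdot\frac94)^h=1$. So $T_n$ has the same local limit as the uniform tree. The passage from trees to maps is almost surely continuous at this limit \cite[Section 4.1]{AM}.

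Conversely, the root vertex has degree $3$ exactly when two specified subtrees of the root are empty. This has probability $\rho z_{n-1}/(n^\beta z_n)\sim\rho n^{-\beta}$, which tends to $4/27$ only if $\beta\log n\to0$.
\end{proof}

\subsection{Asymptotics for the Gromov--Hausdorff topology}\label{s:GH}

\begin{theo}\label{t:window}
There are random compact measured real trees $\T^\theta$, $\theta\ge0$, such that, if $\beta\sqrt n\to\theta$, then
\[
\frac{11}{2\sqrt n}\,M_n\ \xrightarrow{(d)}\ \T^\theta
\]
for the GHP topology. We have $\T^0=\sqrt{3/2}\;\T_{2\mathsf e}$. For $\theta>0$, the law of $\T^\theta$ is not that of a constant multiple of the CRT, even when the measure is forgotten.
\end{theo}

In this subsection $\beta\sqrt n\to\theta$, and $(G,F)$ is given by Proposition \ref{p:G}. Informally, $\T^\theta$ is the genealogy of a fragmentation in which a mass $x$ splits into $y<x/2$ and $x-y$ at rate $G(y)G(x-y)G(x)^{-1}dy$.

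\begin{lem}\label{l:fdd}
Let $k/n\to x\in(0,1]$ and $r\ge1$. Under $\PP_k^\beta$, the matrix of tree distances between the root and $r$ independent uniform nodes, divided by $\sqrt n$, converges in law. The limit depends only on $\theta$, $x$ and $r$.
\end{lem}

\begin{proof}
Let $S^n$ be the random walk with step law $w_je^{-j/n}/p(1/n)$. By Proposition \ref{p:G},
\[
\EE\exp\big(-\xi S^n_{\lfloor t\sqrt n\rfloor}/n\big)\to\exp\big(t(F(1+\xi)-F(1))\big).
\]
So the rescaled walk converges, for the Skorokhod topology, to the subordinator $S$ with no drift and L\'evy measure $e^{-y}G(y)\,dy$. This measure is infinite.

Let $K$ be the tagged chain of the first node. By \eqref{e:chain}, on $\{K_i>0\}$ the law of $(K_0,\dots,K_i)$ has density
\[
\frac{K_iz_{K_i}e^{-K_i/n}}{kz_ke^{-k/n}}\prod_{j<i}\frac{1+F_n(1)/\sqrt n}{(K_j/n)^\beta}
\]
with respect to the law of $k-S^n$. Put $t=i/\sqrt n$ and $Y_s=K_{\lfloor s\sqrt n\rfloor}/n$. For $t\le t_0$ and $Y_t\ge\delta$, this density is uniformly close to the bounded functional
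\begin{equation}\label{e:dens}
\frac{Y_tG(Y_t)e^{-Y_t}}{xG(x)e^{-x}}\exp\Big(tF(1)-\theta\int_0^t\log Y_s\,ds\Big).
\end{equation}

Fix $\eps<x$, and let $\tau$ be the first time at which $K\le\eps n$. By Lemmas \ref{l:height} and \ref{l:z}$(iv)$, the event $\{\tau\le t_0\sqrt n,\ K_\tau\ge\delta n\}$ fails with probability at most $Ce^{-ct_0^2}+Ct_0\sqrt\delta/\eps+o(1)$. The process $S$ is strictly increasing, and it almost surely jumps over any given level. Hence $\tau/\sqrt n$ and the rescaled chain stopped at $\tau$ converge jointly in law. The limit process decreases only by jumps.

We now argue by induction on $r$. By Lemma \ref{l:height}, the first node has depth $\tau+O_P(\sqrt{\eps n})$, which settles the case $r=1$. Each other node lies above the ancestor of depth $\tau$ with probability at most $\eps/x+o(1)$. Since the limit process has no continuous part, with probability close to $1$ the other nodes all lie in side subtrees created by jumps larger than $\delta'n$, when $\delta'$ is small.

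Such a jump is carried by a single subtree, up to $o(n)$ nodes. Indeed, by Lemma \ref{l:z}$(ii)$, the smaller of the two side subtrees has size at least $\sqrt n$ with probability $O(\sum_{\sqrt n\le a\le n}z_a)=o(1)$. Given their sizes $a$, the side subtrees are independent with laws $\PP_a^\beta$. Each of them contains at most $r-1$ of the chosen nodes, so the induction hypothesis applies to it.

Thus, up to an error which is arbitrarily small in probability, uniformly for large $n$, the matrix equals one which converges in law. By completeness of the Prokhorov metric, it converges in law.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem \ref{t:window}]
Let $T_n^{(r)}$ be the subtree spanned by the root and $r$ uniform nodes, with the empirical measure of these nodes. By Lemma \ref{l:fdd}, $n^{-1/2}T_n^{(r)}$ converges in law.

At most $1/\eps$ subtrees are minimal among those of size at least $\eps n$, and they are disjoint. So, with probability at least $1-\eps^{-1}(1-\eps)^r$, the tree $T_n^{(r)}$ contains every $v$ with $|t_v|\ge\eps n$. By Lemma \ref{l:height}, the remaining subtrees have height at most $\eps^{1/4}\sqrt n$, except with probability $C\eps^{-1}e^{-c/\sqrt\eps}$.

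It follows that $n^{-1/2}T_n^{(r)}$ is Hausdorff-close to $n^{-1/2}T_n$ for large $r$, and that the covering numbers of $n^{-1/2}T_n$ are tight. By the law of large numbers, the two measures are then Prokhorov-close as well. Hence $n^{-1/2}T_n$ converges in law to a compact measured real tree $\T^\theta$, in which the span of the root and an i.i.d.\ sample is dense.

By symmetry and Cram\'er's theorem, the probability that some node with $|v|\ge\log^2n$ has $|B(v)-\frac2{11}|v||>\eps|v|$ is at most $ne^{-c_\eps\log^2n}$. The height is $O_P(\sqrt n)$. So Lemma \ref{l:dist} shows that $n^{-1/2}\max|d_{M_n}-\frac2{11}d_{T_n}|\to0$ in probability, which proves the convergence. The limit depends only on $\theta$. Taking $\beta=0$ identifies $\T^0$ with the limit found in \cite{AM}.
\end{proof}

\begin{proof}[Proof that $\T^\theta$ is not a CRT for $\theta>0$]
Let $\mu$ be the measure of $\T^\theta$. Sample a point from $\mu$, and let $Y_t$ be the mass above its ancestor at height $t$. Passing to the limit in the proof of Lemma \ref{l:fdd} gives two facts, on the event $\{Y_t>0\}$.
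\begin{itemize}
\item[(a)] $(Y_s)_{s\le t}$ has density \eqref{e:dens}, with $x=1$, with respect to $1-S$.
\item[(b)] Given $(Y_s)_{s\le t}$, the subtrees grafted on the path below height $t$ and the subtree above height $t$ are independent. The law of each depends only on its mass.
\end{itemize}

Reversing the order of the increments on $[0,t]$ preserves the law of $S$ and the value $S_t$. For $\theta=0$, the density \eqref{e:dens} depends only on $S_t$. So for every multiple of the CRT, the law of $(Y_s)_{s\le t}$ on $\{Y_t>0\}$ is invariant under reversal. For $\theta>0$, invariance would force $\int_0^t\log(1-S_s)\,ds$ to be almost surely unchanged by reversal. This fails when $S$ makes one jump close to $1/2$ near time $0$ and grows little otherwise, an event of positive probability. So the measured trees have different laws.

Suppose now that $\T^\theta$ has the law of a multiple of the CRT as a pointed metric space. The mass measure of the CRT is a constant multiple of the Hausdorff measure with gauge $r^2\log\log(1/r)$ \cite{DLG}. So a fixed multiple $\mu'$ of this Hausdorff measure is a probability on $\T^\theta$ which charges no geodesic, and $(\T^\theta,\mu')$ is a measured CRT.

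The $\mu'$-masses of the subtrees in (b) are independent and sum to $1$. Each is therefore a deterministic function $\phi$ of the corresponding $\mu$-mass. By (a),
\[
\sum_{s\le t}\phi(\Delta S_s)+\phi(1-S_t)=1\quad\text{a.s. on }\{S_t<1\}.
\]
By the Mecke formula, this identity survives the addition to $S$ of one or two jumps of almost any sizes. Compare adding $y+y'$ with adding $y$ and $y'$. This gives $\phi(y+y')=\phi(y)+\phi(y')$ for almost all $(y,y')$ with $y+y'<1$. So $\phi$ is linear almost everywhere, and the identity forces $\phi(y)=y$.

Every component of $\T^\theta$ above height $t$ has positive $\mu$-mass, because the span of a sample is dense. So $\mu$ and $\mu'$ agree on all these components, for all rational $t$. The process $Y$ then has the same law as for a multiple of the CRT, which we have just excluded.
\end{proof}

\section{Asymptotic behavior when $\beta\sqrt n\to\infty$}\label{s:log}

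Let $X_\beta$ have the Beta$(1+\beta/2,\beta)$ law. For $s\ge1$ set
\begin{gather*}
\eta_\beta=-\EE\log X_\beta=\psi(1+3\beta/2)-\psi(1+\beta/2),\qquad
\kappa_\beta(s)=\EE X_\beta^{s-1}=m_\beta\frac{\Gamma(s+\beta/2)}{\Gamma(s+3\beta/2)},\\
\Phi_\beta(s)=-\frac1\beta\log g(\kappa_\beta(s)),\qquad a_\beta=\max_{s>1}\frac{\Phi_\beta(s)}s .
\end{gather*}
We have $\eta_\beta\asymp\beta$. The function $\Phi_\beta$ is strictly concave and vanishes at $1$. It extends continuously to $\beta=0$ by $\Phi_0(s)=\frac{11}2(\psi(s)-\psi(1))$. Jensen's inequality and the concavity of $\psi$ give $\Phi_\beta\le\Phi_0$. So $a_\beta$ is continuous and positive on $[0,1]$.

\begin{theo}\label{t:log}
Assume $\beta\sqrt n\to\infty$, and put $\Lambda=\log(n\beta^2)$. Let $u,v$ be independent uniform vertices of $M_n$. Then, in probability,
\[
d_{M_n}(u,v)\sim\frac{4\Lambda}{11\,\eta_\beta},\qquad
\operatorname{diam}(M_n)\sim\frac{2\Lambda}{\beta a_\beta}.
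\]
\end{theo}

For $\beta=1$ we have $\eta_1=2/3$ and $\Phi_1(s)=\log(s(4s^2-1)/3)$. This gives back the constants $6/11$ of \cite{AM} and $1.668\ldots$ of \cite{E}. For $\beta\to0$, the typical distance is equivalent to $24\Lambda/(11\pi^2\beta)$.

\begin{cor}\label{c:iff}
Some deterministic rescaling of $M_n$ converges to the CRT for the GH topology if and only if $\beta\sqrt n\to0$.
\end{cor}

\begin{proof}
Pass to a subsequence along which $\beta\sqrt n\to\theta\in[0,\infty]$. If $\theta<\infty$, use Theorem \ref{t:window}. If $\theta=\infty$, the diameter is asymptotically deterministic, while that of the CRT is not.
\end{proof}

The proof of Theorem \ref{t:log} rests on the following estimate for one step of the tagged chain.

\begin{lem}\label{l:step}
Let $\varphi$ be $C^1$ on $(0,1]$, with $\varphi(1)=0$ and $\varphi(r)=O(1+\log^2r)$. If $K_0=k$ and $k\beta^2\to\infty$, then
\[
\EE\,\varphi\Big(\frac{\max(K_1,\beta^{-2})}k\Big)=\EE\,\varphi(X_\beta)+o(\beta)=O(\beta).
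\]
If $\varphi$ is bounded on $[0,1]$, the maximum may be replaced by $K_1$.
\end{lem}

\begin{proof}
Assume $\beta\to b$. Apply to $p$ the argument of Lemma \ref{l:z}$(i)$. It gives
\[
\nu_k:=\sum_j\frac{jw_j}{\beta k^{1+\beta}}\,\delta_{j/k}\longrightarrow\frac{m_b\,y^b\,dy}{\Gamma(1+b)}\quad\text{vaguely on }[0,\infty).
\]
By \eqref{e:chain} and Lemma \ref{l:z}$(i)$, the contribution of $\{K_1\ge\eps k\}$ to the expectation, divided by $\beta$, is
\[
\int_{(0,1-\eps]}\frac{\varphi(1-y)}y\big((1-y)^{b/2}+o(1)\big)\,\nu_k(dy).
\]
By Lemma \ref{l:z}$(iv)$, the remaining contribution, divided by $\beta$, is at most
\[
\frac C{\beta k}\Big(\log^2(k\beta^2)+\sum_{1\le i<\eps k}(\beta+i^{-1/2})\log^2\frac ki\Big)\le C\sqrt\eps\log^2\eps+o(1).
\]
Let $\eps\to0$. The limit is $\frac{m_b}{\Gamma(1+b)}\int_0^1\varphi(1-y)(1-y)^{b/2}y^{b-1}dy$, which is also the limit of $\beta^{-1}\EE\varphi(X_\beta)$. Finally, $\PP(K_1<\beta^{-2})\le C/(\beta k)=o(\beta)$, which gives the last claim.
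\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
We may assume $\beta\to b$, and that $u,v$ are inner vertices. Fix a small $\eps>0$. Call a node $w$ \emph{large} if $|t_w|\beta^2\ge A$, where $A\ge1$ is big enough for the uses of Lemma \ref{l:step} below. By Lemma \ref{l:height}, a subtree of size below $A\beta^{-2}$ has height $O_P(1/\beta)$.

\medskip\noindent\emph{Typical distances.}
Let $K$ be the tagged chain of $u$, and $V_i=\log\max(\beta^2K_i,1)$, so that $V_0=\Lambda$. Let $\tau$ be the first time at which $K_i\beta^2<A$. Before $\tau$, the decrements of $V$ have conditional mean in $[(1-\eps)\eta_\beta,(1+\eps)\eta_\beta]$ and conditional second moment $O(\beta)$. By Doob's inequality, the martingale part of $V_{i\wedge\tau}$ is $O_P(\sqrt\Lambda)$ uniformly for $i\le2\Lambda/\eta_\beta$. Hence $|\tau\eta_\beta/\Lambda-1|\le2\eps$ with probability tending to $1$. As $|u|=\tau+O_P(1/\beta)$, we get $|u|\sim\Lambda/\eta_\beta$. By symmetry, $u$ is a uniform word given its length, so $B(u)\sim\frac2{11}\Lambda/\eta_\beta$.

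Suppose that $u$ and $v$ both descend from a large node with subtree size $k$. They then descend from the same child of it with probability $\EE[K_1/k\mid K_0=k]\le1-c\beta$. Hence $|u\wedge v|=O_P(1/\beta)$, and Lemma \ref{l:dist} gives the first claim.

\medskip\noindent\emph{Upper bound on the diameter.}
Let $s_*>1$ maximize $\Phi_b(s)/s$, and put $\kappa=\kappa_\beta(s_*)$. At a large node $w$ with $|t_w|=k$,
\[
\EE\sum_{i=1}^3\big(|t_{wi}|/k\big)^{s_*}=\EE\,(K_1/k)^{s_*-1}\le\kappa^{1-\eps}.
\]
So the mean number of large nodes at depth $h$ is at most $e^{s_*\Lambda}\kappa^{(1-\eps)h}$. By symmetry and Jensen's inequality, the mean number of large nodes made of exactly $R$ complete blocks is at most
\[
e^{s_*\Lambda}g(\kappa^{1-\eps})^R\le\exp\big(s_*\Lambda-(1-\eps)R\beta\Phi_\beta(s_*)\big).
\]
This tends to $0$ for $R=\lceil(1+2\eps)\Lambda/(\beta a_b)\rceil$. So, with probability tending to $1$, every large node has $B<R$. By Lemma \ref{l:height}, with probability tending to $1$ every subtree whose root is not large has height at most $\Lambda^{2/3}/\beta$. Lemma \ref{l:dist} gives the upper bound.

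\medskip\noindent\emph{Lower bound on the diameter.}
Write $\Phi=\Phi_b$ and $a=a_b+\eps$. Since $\Phi'(s_*)=a_b$, we can fix $s\in(1,s_*)$ with $a_b<\Phi'(s)<a$. Then $s\Phi'(s)>\Phi(s)$.

Take integers $R=R_n$ with $R\beta\to L$, where $L$ is large and fixed. In a tree of size $k$, call a node $w$ \emph{good} if it is made of exactly $R$ complete blocks and $|t_w|\ge ke^{-aL}$. There are at most $e^{aL}$ good nodes. By symmetry, their mean number is $\EE[e^V;V\le aL]$, where $V=\log(k/K_\sigma)$ and $\sigma$ is an independent sum of $R$ block lengths.

Let $k\beta^2\to\infty$ and $r>1$. Iterate Lemma \ref{l:step} over the $\sigma=O_P(1/\beta)$ steps, stopping if $K$ falls below $\sqrt k/\beta$, in which case $(K/k)^{r-1}=o(1)$. This gives
\[
\EE e^{-(r-1)V}=g(\kappa_\beta(r))^R+o(1)\to e^{-L\Phi(r)} .
\]
So $V$ converges in law. Under the limit law tilted by $e^{-(s-1)V}$, it has mean $L\Phi'(s)$ and variance $O(L)$. By Chebyshev's inequality, for large $L$,
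\[
\liminf\EE[e^V;V\le aL]\ge\tfrac12\exp\big(L(s\Phi'(s)-\Phi(s))-O(\sqrt L)\big)\ge3 .
\]
Hence, for $A$ and $n$ large, every tree of size $k\ge A\beta^{-2}$ has at least $2$ good nodes on average.

Look for good nodes again in the subtrees of the good nodes, and so on. The offspring numbers $N$ are conditionally independent, bounded by $e^{aL}$, and of mean at least $2$. So there is a constant $q<1$ with $\EE q^N\le q$ at every step, and $q$ raised to the size of the current generation is a supermartingale. With probability at least $1-q$, the process survives for $\lfloor\log(k\beta^2/A)/(aL)\rfloor$ generations. If $k\ge\delta n$ with $\delta$ fixed, the tree then contains a node with $B\ge(1-o(1))\Lambda/(\beta a)$.

Finally, take $J$ uniform nodes of $T_n$. By the first part of the proof, their ancestors at depth $\lceil L_0/\beta\rceil$ are distinct and carry subtrees of size at least $\delta n$, with probability close to $1$, if $L_0$ is large and then $\delta$ small. The subtrees at that depth are independent given their sizes. So for large $J$, with probability close to $1$, two of them contain a node as above. Adding a prefix to a word does not decrease $B$. By Lemma \ref{l:dist}, these two nodes are at distance at least $(2-o(1))\Lambda/(\beta a)$ in $M_n$.
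\end{proof}

\section{Appendix}

For $\beta\in\{0,1\}$, Propositions \ref{p:mono} and \ref{p:f} follow from the explicit formulas. In both cases $z_{k+1}/z_k$ increases to $1$, and $f(x)$ equals $\frac32+O(\sqrt x)$ and $(1-e^{-x})^{-1/2}$ respectively. From now on, $0<\beta<1$.

\subsection{Proof of Proposition \ref{p:mono}}

Let $Z(z)=\sum Z_kz^k$. On $C([0,1],\mathbb C)$ consider the positive operator
\[
\mathcal K\phi(s)=\frac1{\Gamma(\beta)}\int_0^\infty y^{\beta-1}se^{-y}\phi(se^{-y})\,dy .
\]
It maps $s^j$ to $(j+1)^{-\beta}s^{j+1}$. Let $\Omega$ be the set of $z\in\mathbb C$ for which the equation $U=1+z\mathcal K(U^3)$ has a solution $U_z$. By \eqref{e:rec}, $U_z(s)=Z(zs)$ is a solution when $|z|<\rho$.

For continuous $W$, the $j$-th power of the operator $\phi\mapsto\mathcal K(W\phi)$ has norm at most $\|W\|^j/j!^\beta$. So the identity minus this operator is invertible. It follows that $U_z$ is unique and, by the implicit function theorem, that $\Omega$ is open and $U_z$ is analytic in $z$. Since $U_{rz}(s)=U_z(rs)$ for $r\in[0,1]$, the set $\Omega$ is star-shaped. So $Z(z):=U_z(1)$ continues $Z$ to $\Omega$.

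If $[0,z)\subset\Omega$ and $Z$ is bounded on this segment, then $z\in\Omega$ by dominated convergence. By Pringsheim's theorem, this shows that $Z(\rho-)=\infty$, that is, $f(0+)=\infty$.

The recurrence \eqref{e:rec} also gives
\begin{equation}\label{e:frac}
\frac\beta{\Gamma(1-\beta)}\int_0^\infty\frac{Z(z)-Z(ze^{-y})}{y^{1+\beta}}\,dy=zZ(z)^3
\end{equation}
near $0$, and hence on $\Omega$ by analyticity.

Consider a ray $\arg z=\alpha\in(0,\pi)$, and put $W=e^{i\alpha/2}Z$. Then $W$ satisfies \eqref{e:frac} with right side $|z|W^3$. Let
\[
Q=\{re^{i\varphi}:\ 0\le\varphi\le\pi/2,\ r^2\le R\sin2\varphi\},\qquad R>1/\sin\alpha .
\]
This is one loop of a lemniscate. It is compact and convex, and $W(0)=e^{i\alpha/2}$ is in its interior. Away from $0$, its boundary is a level line of $\operatorname{Im}w^{-2}$, so the vector $w^3$ is tangent to it at $w$.

Suppose that $W$ reaches $\partial Q$, and look at the first such point of the ray. Project \eqref{e:frac} on the outer normal of a supporting line of $Q$ there. The left side is positive and the right side is zero, also when $W=0$. This is a contradiction. So $W$ stays inside $Q$, and the whole ray lies in $\Omega$.

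On this ray $\operatorname{Im}Z>0$ near $0$, since $Z(z)=1+z+O(z^2)$. At a first zero of $\operatorname{Im}Z$ we would have $Z>0$, because $W$ is inside $Q$. The imaginary part of \eqref{e:frac} would then be negative on the left and positive on the right. So $\operatorname{Im}Z>0$ on the upper half-plane.

On the negative axis, \eqref{e:frac} shows in the same way that $Z$ cannot reach $0$. The integral equation then gives $0<Z\le1$, so this ray also lies in $\Omega$.

Thus $Z$ is a Pick function which is analytic on $\mathbb C\setminus[\rho,\infty)$. Its Nevanlinna representation provides a positive measure $\pi$ and a number $b\ge0$ such that
\[
z_k=\int_{[\rho,\infty)}(\rho/t)^k\,\frac{\pi(dt)}t+b\,\mathbf 1_{k=1},\qquad k\ge1 .
\]
So $(z_k)_{k\ge1}$ is non-increasing and convex. Finally, $z_1=\rho<1=z_0$.\qed

\subsection{Proof of Proposition \ref{p:f}}

It suffices to treat $f$. We prove that
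\begin{equation}\label{e:barriers}
c_\beta x^{-\beta/2}\big(1-\sqrt{2x}\big)\le f(x)\le c_\beta(1-e^{-x})^{-\beta/2}+C_0\mathbf 1_{\beta>2/3},
\end{equation}
for an absolute constant $C_0$. Define
\[
\D\phi(x)=\frac{\beta(1+\beta)}{\Gamma(1-\beta)}\int_0^\infty\frac{\phi(x+y)-\phi(x)-y\phi'(x)}{y^{2+\beta}}\,dy,\qquad
\mathcal N\phi=\rho e^{-x}(\phi^3-3\phi^2\phi').
\]
We have $\D e^{-kx}=k^{1+\beta}e^{-kx}$, and $\D x^{-r}=\frac{\Gamma(r+1+\beta)}{\Gamma(r)}x^{-r-1-\beta}$ for $r>-1$. Equation \eqref{e:diff} says that $\D f=\mathcal Nf$, and this function is positive.

We use the following comparison principle. Suppose that $\lambda>0$, that $f\ge\lambda\phi$ on $[x,\infty)$, and that $f$ and $\lambda\phi$ have the same value and derivative at $x$. Then, at $x$,
\[
\lambda\D\phi\le\D f=\mathcal Nf=\lambda^3\mathcal N\phi,\qquad \mathcal N\phi>0 .
\]
So $\D\phi(x)\ge\mathcal N\phi(x)$ forces $\lambda\ge1$. In the same way, if $f\le\lambda\phi$ on $[x,\infty)$ with the same contact at $x$, then $\D\phi(x)\le\mathcal N\phi(x)$ forces $\lambda\le1$.

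\medskip\noindent\emph{Lower bound.}
Let $\phi$ be the left side of \eqref{e:barriers}. Take $0<x<1/2$ and put $t=\sqrt{2x}$. After division by $\frac12c_\beta m_\beta x^{-1-3\beta/2}$, the quantity $\D\phi$ becomes
\[
\beta+(1-\beta)qt,\qquad q=\frac{\Gamma((1+3\beta)/2)}{m_\beta\,\Gamma((1+\beta)/2)} .
\]
After the same division, $\rho(\phi^3-3\phi^2\phi')$ becomes
\[
\tfrac13t^2(1-t)^3+(1-t)^2\big(\beta+(1-\beta)t\big)\le\beta+(1-3\beta)t+\tfrac23(3\beta-1)t^2\le\beta+(1-3\beta)_+\,t .
\]
Since $\psi$ is concave,
\[
-\log q=\int_{\beta/2}^{3\beta/2}\big(\psi(1+y)-\psi(\tfrac12+y)\big)\,dy\le\beta\big(\psi(1)-\psi(\tfrac12)\big)=\beta\log4 .
\]
So $q\ge1-2\beta$, and $(1-\beta)q\ge(1-3\beta)_+$. Therefore $\D\phi\ge\rho(\phi^3-3\phi^2\phi')>0$ on $(0,1/2)$.

This inequality is invariant under translation. So $\phi_\eps(x)=\phi(x+\eps)$ satisfies $\D\phi_\eps\ge\mathcal N\phi_\eps$ on $(0,\frac12-\eps)$, and $\phi_\eps\le0$ beyond. The ratio $f/\phi_\eps$ tends to infinity at both ends of this interval, because $f(0+)=\infty$. Its minimum $\lambda$ is thus attained at an interior point, and the comparison principle gives $\lambda\ge1$. Let $\eps\to0$.

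\medskip\noindent\emph{Upper bound.}
Let $\phi=\sum b_ke^{-kx}$ be the right side of \eqref{e:barriers}, and let $A_k(r)$ be the coefficient of $y^k$ in $(1-y)^{-r}$. Wendel's inequality says that $\Gamma(y+s)\le y^s\Gamma(y)$ for $y>0$ and $s\in[0,1]$. For $k\ge1$ it gives
\begin{equation}\label{e:wendel}
\frac{k^\beta A_k(\beta/2)}{\frac13m_\beta A_{k-1}(3\beta/2)}=k^{\beta-1}\frac{\Gamma(k+\beta/2)}{\Gamma(k-1+3\beta/2)}\le\Big(\frac{k-1+3\beta/2}k\Big)^{1-\beta}.
\end{equation}

Let $\beta\le2/3$. Then the right side is at most $1$, which means that
\begin{equation}\label{e:coef}
k^\beta b_k\le\rho\sum_{i+j+l=k-1}b_ib_jb_l .
\end{equation}
By induction, \eqref{e:wendel} and \eqref{e:rec} also give $Z_k\ge(3/m_\beta)^kA_k(\beta/2)$. So $\rho\le m_\beta/3$, and $b_0=c_\beta\ge1$.

Let $\beta>2/3$. Then the right side of \eqref{e:wendel} is at most $1+1/k$. The constant $C_0$ adds at least $3C_0c_\beta^2A_{k-1}(\beta)$ to the sum in \eqref{e:coef}, which is a relative gain of at least $cC_0k^{-1/2}$. So for $C_0$ large, \eqref{e:coef} and $b_0\ge1$ hold in this case too.

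By \eqref{e:coef}, $\D\phi\le\mathcal N\phi$. The same inequality holds on $(\eps,\infty)$ for $\phi_\eps(x)=e^{\eps/2}\phi(x-\eps)$. The ratio $f/\phi_\eps$ tends to $0$ at $\eps$, and to $e^{-\eps/2}/b_0<1$ at infinity. If it exceeded $1$ somewhere, it would have an interior maximum $\lambda>1$, contradicting the comparison principle. Letting $\eps\to0$ proves \eqref{e:barriers}.\qed

\end{document}
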